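\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\allowdisplaybreaks[2]

\begin{document}
\title{One-Sided Noise Stability on the Hypercube:\\ Orders $3/4$ and $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a balanced Boolean function on the hypercube and $T_\rho$ the noise operator. Yu conjectured that dictators minimize $\E(T_\rho f)^\alpha$ for $1/2\le\alpha<1$, and recently proved this for $\alpha\ge7/8$. We lower the exponent to $3/4$ for all dimensions and correlations. For $\rho\le2/3$ we reach the conjectured exponent $1/2$. In both results, dictators are the only minimizers when $0<\rho<1$. The order-$1/2$ result comes from an elementary induction that bounds $\E\sqrt{T_\rho f}$ for Boolean functions of any mean. The order-$3/4$ result combines it with kernel estimates of Chen, Watanabe and Yu and of OpenAI.
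\end{abstract}

\section{Introduction}\label{sec:intro}
Fix $0\le\rho\le1$ and write
\[
 p=\frac{1-\rho}2,\qquad \bar p=1-p,\qquad s=\sqrt{1-\rho^2}=2\sqrt{p\bar p}.
\]
For a function $f$ on $\{-1,1\}^n$, let $T_\rho f(x)$ be the expected value of $f$ after the coordinates of $x$ are flipped independently with probability $p$. Expectations over the cube are uniform. A Boolean function $f:\{-1,1\}^n\to\{0,1\}$ is \emph{balanced} if $\E f=1/2$, and its \emph{$\alpha$-stability} is $\E(T_\rho f)^\alpha$. The \emph{dictators} $(1\pm x_i)/2$ have $\alpha$-stability
\[
 M_\alpha(\rho)=\frac{p^\alpha+\bar p^\alpha}2 .
\]
We study the following conjecture.

\begin{conjecture}[$1/2$-stability conjecture \cite{Yu,Yu78}]\label{conj}
If $f$ is a balanced Boolean function, $0\le\rho\le1$ and $1/2\le\alpha<1$, then
\begin{equation}\label{eq:target}
 \E(T_\rho f)^\alpha\ge M_\alpha(\rho).
\end{equation}
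\end{conjecture}

For each $\alpha<1/2$, large majority functions violate \eqref{eq:target} when $\rho$ is near $1$; see \cite{Yu,JMW}. To our knowledge, the best previous result is that of Yu \cite{Yu78}, who proved \eqref{eq:target} for $7/8\le\alpha<1$.

\subsection{Main results and proof strategy}

\begin{theorem}[$1/2$- and $3/4$-stability]\label{thm:main}
Inequality \eqref{eq:target} holds for every $n\ge1$ and every balanced Boolean $f$ in each of the following ranges:
\begin{enumerate}
\item[(a)] $1/2\le\alpha<1$ and $0\le\rho\le2/3$;
\item[(b)] $3/4\le\alpha<1$ and $0\le\rho\le1$.
\end{enumerate}
In either range, if $0<\rho<1$, equality holds exactly for dictators.
\end{theorem}

Conjecture~\ref{conj} is not settled here when both $\alpha<3/4$ and $\rho>2/3$. Part (a) follows from a bound valid at every mean. For $0<\rho\le2/3$ put
\begin{equation}\label{eq:profile}
 k=\frac{\rho^2}{2-\rho^2},\qquad
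 \vartheta=\frac1{\log2}\Big(\frac13+\frac1k\log\frac2{1+s}\Big),\qquad
 P(\mu)=\mu^{(1+k\vartheta)/2}e^{k(1-\mu)/3}.
\end{equation}
Then $P(0)=0$, $P(1)=1$, and $P(1/2)=\frac12\sqrt{1+s}=M_{1/2}(\rho)$.

\begin{theorem}[Order $1/2$ at every mean]\label{thm:profile}
For $0<\rho\le2/3$, every Boolean function $f$ satisfies $\E\sqrt{T_\rho f}\ge P(\E f)$.
\end{theorem}

The proof has two parts. The first is an induction on the dimension for Theorem~\ref{thm:profile}. The standard tensorization of reverse hypercontractivity gives only $\E\sqrt{T_\rho f}\ge(\E f)^{(1+k)/2}$, which is not attained by dictators. It applies Minkowski's inequality to the square roots of the two noisy sections of $f$, and is lossless only if these are proportional. The section means prevent proportionality when the induction hypothesis is tight. We turn this into a quantitative gain, using only the variance of $T_\rho f$. The induction therefore runs on the square root itself, without an auxiliary kernel.

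The second part treats $\rho\ge2/3$. We place below $t^{3/4}$ a minorant built from a kernel of Chen, Watanabe and Yu \cite{CWY} when $\rho\le24/25$, and from a kernel of OpenAI \cite{OpenAI} when $\rho\ge24/25$.

\paragraph{External inputs.}
Theorems~\ref{thm:main}(a) and~\ref{thm:profile} use no computer-assisted result. Theorem~\ref{thm:main}(b) uses Propositions~\ref{prop:CWY}--\ref{prop:Yu}, which are quoted from \cite{CWY,OpenAI,Yu78}. The first two are proved there by finite arithmetic certificates.

\subsection{Motivations and related works}
As $\rho\to1$, the case $\alpha=1/2$ of \eqref{eq:target} yields the balanced case of the sharp isoperimetric inequality of Durcik, Ivanisvili, Roos and Xie \cite{DIRX}. At fixed $\rho$, the inequality becomes stronger as $\alpha$ decreases \cite{BO,Yu}. Any one exponent below $1$ implies the Li--M\'edard conjecture \cite{LM}, proved in \cite{Yu78}, and the balanced case of the Courtade--Kumar conjecture \cite{CK}. The latter conjecture was proved for all means in 2026; see, among others, \cite{Chen,KT,MB}. OpenAI \cite{OpenAI} proved the stronger Hellinger conjecture.

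The symmetric version of Conjecture~\ref{conj} concerns $\E[\sqrt{T_\rho f}+\sqrt{1-T_\rho f}]$. It was recently proved by Chen, Watanabe and Yu \cite{CWY} and by Javanmard, Mirrokni and Woodruff \cite{JMW}. It controls the sum of the stabilities of $f$ and $1-f$, whereas \eqref{eq:target} controls each of them.

Several ideas below are borrowed. Induction with a mean-dependent profile goes back to Bobkov \cite{Bobkov}, and Chen and Nair \cite{CN} applied it to noise. Splitting along a least influential coordinate, and the bound \eqref{eq:least}, are from \cite{OpenAI}. Lemma~\ref{lem:hyper} keeps one extra term in the power-series proof of Borell's two-point inequality \cite{Borell,MORSS}; reverse hypercontractivity was applied to sections in \cite{Yu}. The method of minorants with two double contacts is that of \cite{Yu78}, and Section~\ref{sec:high} adapts the high-correlation argument of that paper. The main new steps are Sections~\ref{sec:gain}--\ref{sec:close} and~\ref{sec:mid}.

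\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools and the quoted results. Section~\ref{sec:low} proves Theorem~\ref{thm:profile}, Section~\ref{sec:transfer} handles $\rho\ge2/3$, and Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}. The scalar estimates are proved in the appendices.

\section{Notation and preliminary facts}\label{sec:prelim}
From now on $0<\rho<1$ unless stated otherwise. Logarithms are natural, and terminating decimals are exact. With the usual Fourier coefficients,
\begin{equation}\label{eq:var}
 \rho^2\Var f-\Var(T_\rho f)=\rho^2\sum_{|S|\ge2}\big(1-\rho^{2|S|-2}\big)\widehat f(S)^2\ge0
\end{equation}
for every real $f$. If $f$ is Boolean and increasing, the influence of coordinate $i$ is $I_i=\E[(2f-1)x_i]=2\widehat f(\{i\})$, and $\sum_{S\ni i}\widehat f(S)^2=I_i/4$. Once a coordinate has been singled out, $f_0,f_1$ denote the sections where it equals $-1,1$, and $T'$ denotes noise in the other coordinates.

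\paragraph{Coordinate sorting.}
Let $K$ be strictly concave on $[0,1]$. Replacing $f_0,f_1$ by their minimum and maximum preserves $T'(f_0+f_1)$ and changes $|T'(f_1-f_0)|$ into $T'|f_1-f_0|$. Hence it does not increase $\E K(T_\rho f)$. Since $T'$ has a strictly positive kernel, the decrease is strict unless $f_1-f_0$ has constant sign. Sorting every coordinate gives an increasing $f^\uparrow$ of the same mean with
\begin{equation}\label{eq:sort}
 \E K(T_\rho f)\ge\E K(T_\rho f^\uparrow).
\end{equation}
Equality forces $f$ and $f^\uparrow$ to differ only by sign changes of variables \cite{CK,JMW}.

\paragraph{Admissible kernels and double contacts.}
A \emph{kernel} is a continuous function on $[0,1]$ that is $C^2$ on $(0,1)$. Call $K$ \emph{admissible} at $\rho$ if
\[
 \E K(T_\rho f)\ge\tfrac12\big(K(p)+K(\bar p)\big)
\]
for every increasing balanced Boolean $f$. Call it \emph{strictly admissible} if, in addition, only dictators attain equality. Since $1-f(-x)$ is increasing and balanced along with $f$, both properties survive the reflection $t\mapsto1-t$. Thus, if $K$ is admissible, so is
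\[
 K^\theta(t)=\tfrac{1+\theta}2K(t)+\tfrac{1-\theta}2K(1-t),\qquad 0\le\theta\le1.
\]
Define
\[
 m(K)=K'(p)-K'(\bar p),\quad
 \sigma(K)=K'(p)+K'(\bar p)-\frac2\rho\big(K(\bar p)-K(p)\big),\quad
 \omega(K)=\frac{\sigma(K)}{m(K)}.
\]
A kernel agrees to first order with one affine function at both $p$ and $\bar p$ exactly when $m$ and $\sigma$ vanish on it. Also $m(K^\theta)=m(K)$ and $\sigma(K^\theta)=\theta\sigma(K)$. So, given $H,K$ with $m(H),m(K)>0$ and $\omega(K)\ne0$, there is a unique \emph{residual}
\begin{equation}\label{eq:residual}
 E=H-cK^\theta-\text{(affine function)}
\end{equation}
with double zeros at $p$ and $\bar p$. Its coefficients are $c=m(H)/m(K)$ and $\theta=\omega(H)/\omega(K)$.

\begin{lemma}[Double contacts]\label{lem:contact}
Let $E$ be the residual \eqref{eq:residual}.
\begin{enumerate}
\item[(i)] If $E''$ has at most two zeros and $\{E''<0\}$ is an interval, then $E>0$ on $[0,1]\setminus\{p,\bar p\}$.
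\item[(ii)] If $E>0$ on $[0,1]\setminus\{p,\bar p\}$, $0\le\theta\le1$, and $K$ is admissible, then $H$ is strictly admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Rolle's theorem $E'$ has a third zero between $p$ and $\bar p$. Hence $E''$ changes sign twice in $(p,\bar p)$, and its signs must be $+,-,+$. On each outer piece, $E$ is strictly convex with a double zero. On the middle piece it is concave with positive endpoint values.

(ii) Evaluate \eqref{eq:residual} at $T_\rho f$ and average. Equality forces $T_\rho f\in\{p,\bar p\}$, so \eqref{eq:var} vanishes. Then $f$ has degree one, and a Boolean function of degree one is a dictator.
\end{proof}

With $z=(p/\bar p)^{1/4}$, direct substitution gives
\begin{equation}\label{eq:tilts}
 \omega(\sqrt t)=\frac\rho{1+s},\qquad
 \omega(t^{3/4})=(1-\eta)\frac\rho{1+s},\qquad
 \eta=\frac{2z}{3(1+z)^2}.
\end{equation}

\paragraph{Upward exponent transfers.}
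Put $H_\alpha(t)=(t^\alpha-t)/(1-\alpha)$ and $H_1(t)=-t\log t$. The next fact is essentially in \cite{BO,Yu}. We need its pointwise form.

\begin{lemma}\label{lem:up}
Let $0<\beta<\alpha<2$. The residual for $H=H_\alpha$ and $K=H_\beta$ has $0\le\theta\le1$ and is positive off $\{p,\bar p\}$. Hence, if $H_\beta$ is admissible, then $H_\alpha$ is strictly admissible.
\end{lemma}
\begin{proof}
Integration by parts shows that $\omega(H_\alpha)$ is the mean of $(1-2t)/\rho$ under the density proportional to $t^{\alpha-2}$ on $[p,\bar p]$. This mean decreases in $\alpha$ and vanishes at $\alpha=2$, so $0\le\theta\le1$. Moreover,
\[
 t^{2-\alpha}E''(t)=c\beta\Big[\tfrac{1+\theta}2\,t^{\beta-\alpha}+\tfrac{1-\theta}2\,t^{2-\alpha}(1-t)^{\beta-2}\Big]-\alpha
\]
is strictly convex in $\log t$. Apply Lemma~\ref{lem:contact}.
\end{proof}

\paragraph{Asymmetric kernel bounds.}
The following three results are used only in Section~\ref{sec:transfer}.

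\begin{proposition}[{\cite[Proposition 1, Lemma 2, and Family I in Table 1]{CWY}}]\label{prop:CWY}
Let $x=\sqrt t+\sqrt{1-t}-1$ and $\Lambda(x)=(26-7x+4x^2+31x^3+18x^4+3x^5)/20$. For $0.28\le s\le0.84$, the kernel
\[
 G(t)=x\Big(1+\frac{2t-1}{1+x\Lambda(x)}\Big)
\]
is admissible.
\end{proposition}

\begin{proposition}[{\cite[Proposition 3.5 and Table 1]{OpenAI}}]\label{prop:OAI}
Let $h=2\sqrt{t(1-t)}$ and $J(h)=h/(1+h\lambda(h))$, where
\[
 \lambda(h)=\begin{cases}0.94-0.44h+0.3h^2,&0<s\le0.16,\\ 0.886-0.398h+0.25h^2,&0.16<s\le0.3.\end{cases}
\]
For $0<s\le0.3$, the kernel $\mathcal G(t)=h+(2t-1)J(h)$ is admissible.
\end{proposition}

\begin{proposition}[{\cite[Lemma 6 and its proof]{Yu78}}]\label{prop:Yu}
For either choice of $\lambda$, define $R$ by $\mathcal G''(t)=h''(t)(1+R(t))$. With $u=2t-1$,
\begin{equation}\label{eq:R}
 R(t)=u(1+2h^2)J'(h)-u^3hJ''(h).
\end{equation}
The function $R$ increases strictly from $-1$ to $1$ on $(0,1)$. For $0\le\theta<1$, the ratio $t^{3/2}(1-t)^{3/8}/(1+\theta R(t))$ is increasing on $(0,1/2]$.
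\end{proposition}

\section{The low-correlation theorem}\label{sec:low}
In this section $0<\rho\le2/3$, so that $0<k\le2/7$ and $s^2=(1-k)/(1+k)\ge5/9$. By \eqref{eq:sort}, it suffices to prove Theorem~\ref{thm:profile} for increasing $f$. We delete the coordinates on which $f$ does not depend, and induct on the number $n$ that remain. Constants and dictators give equality.

\begin{lemma}[Exponent and initial cases]\label{lem:base}
We have $7/6\le\vartheta\le1.203$. Moreover, $\E\sqrt{T_\rho f}>P(\E f)$ when $f$ is the AND or the OR of two bits, or the majority of three bits.
\end{lemma}

The proof is in Appendix~\ref{app:base}. We may now assume that $n\ge3$ and that $f$ is not the majority of three bits.

\subsection{Splitting along a least influential coordinate}
Split along a coordinate of least influence $\Delta>0$. Put
\[
 \mu=\E f,\qquad \eps=\frac\Delta{2\mu},\qquad
 \mu_0=\mu(1-\eps),\qquad \mu_1=\mu(1+\eps),\qquad
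 P_j=P(\mu_j),\qquad a_j=\sqrt{T'f_j}.
\]
Then $\E a_j^2=\mu_j$, and the induction hypothesis gives $\E a_j\ge P_j$. On the two halves of the cube, $\sqrt{T_\rho f}$ equals
\[
 r_0=\sqrt{\bar pa_0^2+pa_1^2},\qquad r_1=\sqrt{pa_0^2+\bar pa_1^2}.
\]
Let $N_0,N_1$ be the same expressions with $P_j$ in place of $a_j$, and put
\[
 F=\E\sqrt{T_\rho f}=\tfrac12(\E r_0+\E r_1),\qquad \Phi=\tfrac12(N_0+N_1).
\]

If $n\ge4$, let $Z=x_1+\dots+x_4$. Then $4\Delta\le\E[(2f-1)Z]$. The right side is at most $\E|Z|=3/2$, and also at most $4\mu+2\E(Z-2)_+=4\mu+1/4$. Thus, as in \cite{OpenAI},
\begin{equation}\label{eq:least}
 \Delta\le\min\{3/8,\ \mu+1/16\}.
\end{equation}
If $n=3$, the influences are multiples of $1/4$, and their sum reaches $\E|x_1+x_2+x_3|=3/2$ only for majority. Hence $\Delta=1/4$, which makes $8\mu$ odd. In both cases, whenever $\mu>1/8$,
\begin{equation}\label{eq:domain}
 0<\eps\le\bar\eps:=\min\Big\{\frac3{16\mu},\ \frac12+\frac1{32\mu}\Big\}<\frac34,
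 \qquad \eps\le\frac{1-\mu}\mu .
\end{equation}

\subsection{A refined two-point estimate}

\begin{lemma}\label{lem:hyper}
With $L=1-\dfrac1{8\mu}-\dfrac{0.07\eps^2}\mu$, we have $\Phi\ge P(\mu)\big(1-\frac k3\mu\eps^2L\big)$.
\end{lemma}
\begin{proof}
Let $q=2-\rho^2$ and $\beta=q/2$. Write $P_0^2=A(1-\zeta)$ and $P_1^2=A(1+\zeta)$. Since $P(\mu)^2/\mu$ is increasing, $\eps\le\zeta\le1$. The binomial series and Bernoulli's inequality $(1-Y)^q\ge1-qY$ give
\[
 \Phi^q-\frac{P_0^q+P_1^q}2\ge A^\beta\,\frac{q\rho^2}4\sum_{j\ge1}\frac{\zeta^{2j}}{(2j)!}
 \Big[\prod_{i=2}^{2j-1}(i-\beta)-\prod_{i=2}^{2j-1}\rho\big(i-\tfrac12\big)\Big].
\]
Every bracket is nonnegative, because $i-\beta\ge i-1\ge\frac23(i-\frac12)$. For $j=2$ the bracket is $s^2(8-\rho^2)/4$, and $qs^2(8-\rho^2)/384\ge0.017$. Since $A^\beta\ge(P_0^q+P_1^q)/2$, we obtain
\[
 \Phi^q\ge\frac{P_0^q+P_1^q}2\,(1+0.017\rho^2\eps^4)\ge\frac{P_0^q+P_1^q}2\,e^{\rho^2\eps^4/60}.
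\]
Next, $P(\mu)^q=\mu e^{\rho^2g(\mu)/3}$, where $g(\mu)=1-\mu+\frac32(\vartheta-1)\log\mu$ and $\frac32(\vartheta-1)\ge\frac14$. Apply Jensen's inequality with weights $(1\pm\eps)/2$, and use $\frac12\sum_\pm(1\pm\eps)\log(1\pm\eps)\ge\eps^2/2+\eps^4/12$. This gives
\[
 \frac{P_0^q+P_1^q}2\ge P(\mu)^q\exp\Big[\frac{\rho^2}3\Big(-\mu\eps^2+\frac{\eps^2}8+\frac{\eps^4}{48}\Big)\Big].
\]
As $\frac1{48}+\frac1{20}>0.07$ and $\rho^2/q=k$, it follows that $\Phi\ge P(\mu)e^{-k\mu\eps^2L/3}$.
\end{proof}

Now introduce the rotated coordinates
\[
 y_0=\frac{\bar pP_0a_0+pP_1a_1}{N_0},\qquad
 y_1=\frac{pP_0a_0+\bar pP_1a_1}{N_1},\qquad
 w_j=\frac{s\,(P_0a_1-P_1a_0)}{2N_j}.
\]
Lagrange's identity gives $r_j^2=y_j^2+w_j^2$. Hence $\E r_j\ge\E y_j\ge N_j$, and $F\ge\Phi$. If $L\le0$, Lemma~\ref{lem:hyper} completes the induction step.

Assume from now on that $L>0$. Then $\mu>1/8$, so \eqref{eq:domain} holds and $0<P_0<P_1$.

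\subsection{The gain in Minkowski's inequality}\label{sec:gain}
We bound $r_j-y_j$ from below by terms whose expectations we can control.

\begin{lemma}[Pointwise gain]\label{lem:point}
Suppose that $0<c\le1$, $0\le\tau\le3/4$, $0\le B\le B^*$ and $\tau c^2\le\frac32B^*$. If $y\ge0$ and $r=\sqrt{y^2+w^2}\le1$, then
\[
 (1+2\tau B^*)(r-y)\ge\tau cw+\tau w(Bw-y)-\frac{\tau^2}{8c}(r^2-c^2)^2 .
\]
\end{lemma}
\begin{proof}
We may assume $r>0$. Put $b=2B^*(1-r)$ and $d=\tau r(c-r)$. We use
\[
 c-y=(c-r)+(r-y),\qquad w^2\le2r(r-y),\qquad (r+c)^2\ge4rc .
\]
Since $1+\tau(b-w)>0$, the left side minus the right side is at least
\[
 (r-y)\big(1+\tau(b-w)\big)-\frac{wd}r+\frac{d^2}{2r}
 \ge\frac{(w-d)^2+\tau w^2(b-w)}{2r}.
\]
This is nonnegative if $w\le b$. Suppose that $w>b$. We have $r(c-r)\le c^2(1-r)$, so $d\le\frac34b$. Therefore
\[
 (w-d)^2\ge\big(w-\tfrac34b\big)^2=\tfrac34w(w-b)+\tfrac14\big(w-\tfrac32b\big)^2\ge\tau w^2(w-b).\qedhere
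\]
\end{proof}

Set $c_j=\sqrt{\E r_j^2}$, so that $c_0^2=\mu(1-\rho\eps)$ and $c_1^2=\mu(1+\rho\eps)$. Define
\begin{equation}\label{eq:BXi}
 B=\frac s2\Big(\frac{P_1}{P_0}-\frac{P_0}{P_1}\Big),\qquad
 \Xi=\frac s4\Big(\mu_0\frac{P_1}{P_0}-\mu_1\frac{P_0}{P_1}\Big).
\end{equation}

\begin{proposition}[Averaged gain]\label{prop:gain}
For $0\le\tau\le3/4$ and $B^*=\max\{B,\frac23\tau c_1^2\}$,
\[
 (1+2\tau B^*)(F-\Phi)\ge\tau\Xi-\frac{\tau^2}{16}\sum_{j=0}^1\frac{\Var(r_j^2)}{c_j}.
\]
\end{proposition}
\begin{proof}
The choice of $B$ gives
\[
 y_0-Bw_0=N_0\Big(\bar p\frac{a_0}{P_0}+p\frac{a_1}{P_1}\Big),\qquad
 y_1-Bw_1=N_1\Big(p\frac{a_0}{P_0}+\bar p\frac{a_1}{P_1}\Big).
\]
Consequently the mixed term $a_0a_1$ cancels in
\[
 \frac12\sum_jw_j(Bw_j-y_j)=\frac s4\Big(\frac{P_1}{P_0}a_0^2-\frac{P_0}{P_1}a_1^2\Big),
\]
whose expectation is $\Xi$. Apply Lemma~\ref{lem:point} to $(y_j,w_j,c_j)$ and average. This yields
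\[
 (1+2\tau B^*)F\ge\E\,\mathcal L(a_0,a_1)+\tau\Xi-\frac{\tau^2}{16}\sum_j\frac{\Var(r_j^2)}{c_j},
\]
where $\mathcal L=\frac12\sum_j[(1+2\tau B^*)y_j+\tau c_jw_j]$ is a linear form in $(a_0,a_1)$.

The coefficient of $a_1$ in $\mathcal L$ is positive. Since $N_0\le N_1$, $p\le\bar p$ and $c_j\le1$, the coefficient of $a_0$ is at least $\frac14(N_0^{-1}+N_1^{-1})$ times
\[
 (1+2\tau B)P_0-\tau sP_1=P_0\Big(1-\tau s\frac{P_0}{P_1}\Big)>0.
\]
The induction hypothesis therefore gives $\E\mathcal L\ge\mathcal L(P_0,P_1)=(1+2\tau B^*)\Phi$.
\end{proof}

\subsection{A variance bound using the Boolean input}

\begin{lemma}\label{lem:variance}
We have $\displaystyle\frac12\sum_j\frac{\Var(r_j^2)}{c_j}\le\rho^2\sqrt\mu\,(1-\mu-0.37\eps)$.
\end{lemma}
\begin{proof}
Let $n_*=\min\{n,4\}$. Since $\rho^2\le4/9$, checking $|S|=2,3$ shows that
\[
 1-\rho^{2|S|-2}\ge\frac{\min\{|S|,n_*\}}{n_*}\big(1-\rho^{2n_*-2}\big)\qquad(|S|\ge2).
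\]
For $i\ne j$ we have $I_i+I_j\le\E|x_i+x_j|=1$. Thus $\Delta\le I_i\le1-\Delta$, and
\[
 \sum_{S\ni i,\ |S|\ge2}\widehat f(S)^2=\tfrac14I_i(1-I_i)\ge\tfrac14\Delta(1-\Delta).
\]
Summing over $i\le n_*$ shows that \eqref{eq:var} is at least $\frac14\rho^2(1-\rho^{2n_*-2})\Delta(1-\Delta)$.

Each $r_j^2$ is the image under $T'$ of a $[0,1]$-valued function of mean $c_j^2$. So $\delta_j=\rho^2c_j^2(1-c_j^2)-\Var(r_j^2)$ is nonnegative. The law of total variance gives
\[
 \frac{\delta_0+\delta_1}2=\rho^2\Var f-\Var(T_\rho f)+\frac{\rho^2s^2\Delta^2}4
 \ge\frac{\rho^2\Delta}4(1-\kappa\rho^2).
\]
Here $\kappa=1/2$ if $n\ge4$, because $\Delta\le3/8$, and $\kappa=7/12$ if $n=3$, because $\Delta=1/4$. By the binomial series,
\[
 \tfrac12\sum_jc_j(1-c_j^2)\le\sqrt\mu\,\big[1-\mu-\tfrac18\rho^2(1+3\mu)\eps^2\big].
\]
Since $c_j^2\le\mu(1+2\eps/3)$, it remains to show that
\[
 \frac{1-\kappa\rho^2}{2\sqrt{1+2\eps/3}}+\frac{\rho^2(1+3\mu)\eps}8\ge0.37 .
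\]
The left side is affine in $\rho^2$ and exceeds $0.4$ at $\rho=0$, so we may take $\rho^2=4/9$. If $n\ge4$, use $(1+2\eps/3)^{-1/2}\ge0.96-0.2\eps$, which follows from the tangent at $\eps=0.66$. The left side is then at least $\frac7{18}(0.96-0.2\eps)+\frac{11}{144}\eps>0.372$. If $n=3$, then $(\mu,\eps)$ is $(\frac38,\frac13)$, $(\frac58,\frac15)$ or $(\frac78,\frac17)$, and the left side exceeds $0.374$ in each case.
\end{proof}

\subsection{Closing the induction}\label{sec:close}
The last ingredient is a scalar inequality in $(\rho,\mu,\eps)$, proved in Appendix~\ref{app:closure}.

\begin{lemma}[Closure]\label{lem:closure}
Assume \eqref{eq:domain} and $L>0$. Let $\tau=40P(\mu)\eps L/(21s)$, and let $B^*$ be as in Proposition~\ref{prop:gain}. Then $\tau\le3/4$ and
\begin{equation}\label{eq:closure}
 \tau\Xi-\frac{\tau^2\rho^2\sqrt\mu}8(1-\mu-0.37\eps)>(1+2\tau B^*)\,\frac k3P(\mu)\mu\eps^2L .
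\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Only the case $L>0$ remains. Proposition~\ref{prop:gain} and Lemmas~\ref{lem:variance} and~\ref{lem:closure} give $F-\Phi>\frac k3P(\mu)\mu\eps^2L$. Lemma~\ref{lem:hyper} then gives $F>P(\mu)$.
\end{proof}

\begin{proposition}[Order $1/2$ at low correlations]\label{prop:low}
For $0<\rho\le2/3$, the kernel $\sqrt t$ is strictly admissible.
\end{proposition}
\begin{proof}
At $\mu=1/2$ we always have $L>0$, so the induction step is strict. The cases in Lemma~\ref{lem:base} are strict as well.
\end{proof}

\section{Transfer from asymmetric kernels}\label{sec:transfer}

\subsection{The interval \texorpdfstring{$2/3\le\rho\le24/25$}{from 2/3 to 24/25}}\label{sec:mid}
Here $1/50\le p\le1/6$ and $0.28\le s<0.75$, so Proposition~\ref{prop:CWY} applies. With $x$ as in that proposition, put
\[
 v=t-\frac12,\qquad w=\frac x{1+x},\qquad Z=w-\frac x{1+x\Lambda(x)}.
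\]
Since $2v=(1+x)(\sqrt t-\sqrt{1-t})$, we have
\begin{equation}\label{eq:vw}
 vw=v-\tfrac12\big(\sqrt t-\sqrt{1-t}\big).
\end{equation}
It follows that $\frac12G(1-t)+t=\sqrt t+vZ$. Thus $K(t)=\sqrt t+vZ$ is admissible. We shall replace $Z$ by a different tangent on each half of $[0,1]$. Write $Z_w=dZ/dw$, and let $\gamma$ be its common value at $t=p$ and $t=\bar p$.

\begin{lemma}[Shape of the correction]\label{lem:shape}
The function $Z$ is convex in $w$. On $1/2\le t\le1$ it is concave in $v^{3/2}$. If $1/50\le p\le1/6$, then $0\le\gamma\le\eta$, and the number $A=-dZ/d(v^{3/2})\big|_{t=\bar p}$ exceeds $1/15$.
\end{lemma}

The proof is in Appendix~\ref{app:shape}.

\begin{proposition}[Order $3/4$ at intermediate correlations]\label{prop:mid}
For $2/3\le\rho\le24/25$, the kernel $t^{3/4}$ is strictly admissible.
\end{proposition}
\begin{proof}
Let $E$ be the residual for $H=t^{3/4}$ and $K$, and note that
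\[
 K^\theta=\tfrac{1+\theta}2\sqrt t+\tfrac{1-\theta}2\sqrt{1-t}+\theta vZ .
\]
Replacing $Z$ by its tangent in $w$ at the contacts does not change $K$ to first order at $p$ or $\bar p$. By \eqref{eq:vw}, the result is $(1-\frac\gamma2)\sqrt t+\frac\gamma2\sqrt{1-t}$ plus an affine function. Hence $m(K)=m(\sqrt t)$ and $\omega(K)=(1-\gamma)\omega(\sqrt t)$. By \eqref{eq:tilts} and Lemma~\ref{lem:shape}, $\theta=(1-\eta)/(1-\gamma)\in(0,1]$.

\emph{The left half.} Let $E^-$ be obtained from $E$ by this replacement. It still has double zeros at $p$ and $\bar p$. By uniqueness it is the residual for the pair $t^{3/4},\sqrt t$, so Lemma~\ref{lem:up} makes it positive elsewhere. For $t\le1/2$ we have $v\le0$, and convexity of $Z$ in $w$ gives $E\ge E^-$. In particular, $E(1/2)>0$.

\emph{The right half.} On $[1/2,1]$, let $E^+$ be obtained from $E$ by replacing $Z$ with its tangent in $v^{3/2}$ at $\bar p$. Then $E\ge E^+$, $E^+(1/2)=E(1/2)>0$, and $E^+$ has a double zero at $\bar p$. Also
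\[
 t^{5/4}(E^+)''=-\frac3{16}+\frac{c(1-\theta)}8\Big[t^{-1/4}+\frac{t^{5/4}}{(1-t)^{3/2}}\Big]
 +\frac{c\theta}4\Big[t^{-1/4}+15A\,t^{5/4}\sqrt v\Big].
\]
Both brackets increase strictly on $(1/2,1)$. The first has derivative at least $-\frac14t^{-5/4}+\frac54t^{1/4}(1-t)^{-3/2}>0$. The second has derivative at least
\[
 \tfrac14t^{-5/4}\big(30A\,t^{5/2}v^{-1/2}-1\big),
\]
which is positive because $A>1/15$ and $t^5\ge t^2/8\ge v/4$.

So there is $t_*\in[1/2,1]$ such that $E^+$ is strictly concave before $t_*$ and strictly convex after it. If $t_*\ge\bar p$, the double zero would force $E^+(1/2)<0$. Hence $t_*<\bar p$. Convexity gives $E^+>0$ on $[t_*,1]\setminus\{\bar p\}$, and concavity then gives $E^+>0$ on $[1/2,t_*]$. Lemma~\ref{lem:contact}(ii) finishes the proof.
\end{proof}

\subsection{The interval \texorpdfstring{$24/25\le\rho<1$}{from 24/25 to 1}}\label{sec:high}
Here $0<s\le0.28$, and we use Propositions~\ref{prop:OAI} and~\ref{prop:Yu}. The next two estimates are proved in Appendix~\ref{app:high}.

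\begin{lemma}\label{lem:high}
For $0<s\le0.28$ we have $(1+s)J'(s)>1-\eta$. For $1/2\le t\le6/7$ and $u=2t-1$, we have $R(t)\le1.05u+0.72u^3$.
\end{lemma}

\begin{proposition}[Order $3/4$ at high correlations]\label{prop:high}
For $24/25\le\rho<1$, the kernel $t^{3/4}$ is strictly admissible.
\end{proposition}
\begin{proof}
By reflection, it suffices to treat $H(t)=(1-t)^{3/4}$. Take $K=\mathcal G$. Differentiation gives $m(\mathcal G)=4\rho/s$ and $\omega(\mathcal G)=-\rho J'(s)$. Hence $\theta=(1-\eta)/((1+s)J'(s))\in(0,1)$.

Since $h''=-\frac12[t(1-t)]^{-3/2}$, the sign of $E''$ is that of $1+\theta R-CQ$, where
\[
 Q(t)=t^{3/2}(1-t)^{1/4},\qquad C=\frac3{8c}=\bar p^{1/4}\big(z^{-1}+1+z+z^2\big).
\]
Here $\bar p\ge0.98$ and $z\le7^{-1/2}$, so $C>4.14$.

On $(0,1/2]$, the ratio $Q/(1+\theta R)$ increases strictly, being $(1-t)^{-1/8}$ times the ratio in Proposition~\ref{prop:Yu}. On $[6/7,1)$ it decreases strictly, since $Q$ decreases and $R$ increases there. On $[1/2,6/7]$ the function $Q$ is concave, because
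\[
 \frac{Q''}Q=\frac3{4t^2}-\frac3{4t(1-t)}-\frac3{16(1-t)^2}<0 .
\]
Thus $4.14Q-1-1.05u-0.72u^3$ is concave on that interval. Its endpoint values exceed $0.2$ and $0.007$. By Lemma~\ref{lem:high}, $E''<0$ on $[1/2,6/7]$.

Therefore $E''$ has at most two zeros and $\{E''<0\}$ is an interval. Apply Lemma~\ref{lem:contact}.
\end{proof}

\section{Completion, equality, and consequences}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $\rho=0$ and $\rho=1$, every balanced $f$ gives equality. Let $0<\rho<1$. Proposition~\ref{prop:low} and Lemma~\ref{lem:up} show that $t^\alpha$ is strictly admissible for $1/2\le\alpha<1$ when $\rho\le2/3$. Propositions~\ref{prop:mid} and~\ref{prop:high} and Lemma~\ref{lem:up} show the same for $3/4\le\alpha<1$ when $\rho\ge2/3$.

By \eqref{eq:sort}, the inequality extends from increasing to arbitrary balanced $f$. If equality holds, then $f^\uparrow$ is a dictator and $f$ differs from it by sign changes. So $f$ is a dictator.
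\end{proof}

Lemma~\ref{lem:up} also covers $1\le\alpha<2$. We therefore recover the Li--M\'edard inequality and the one-sided Shannon inequality
\[
 \E[T_\rho f\log T_\rho f]\le\tfrac12(p\log p+\bar p\log\bar p)
\]
for balanced $f$, both first proved in \cite{Yu78}. For $\rho\le2/3$ they now follow from Section~\ref{sec:low}, without any computer-assisted input.

\appendix
\numberwithin{equation}{section}
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:base}}\label{app:base}
\paragraph{The exponent.}
Apply $2\frac{y-1}{y+1}\le\log y\le\frac12(y-y^{-1})$ at $y=2/(1+s)$, and divide by $k=(1-s^2)/(1+s^2)$:
\[
 \frac{2(1+s^2)}{(3+s)(1+s)}\le\frac1k\log\frac2{1+s}\le\frac{(3+s)(1+s^2)}{4(1+s)^2}.
\]
We have $s>0.745$. The left side exceeds $0.4755$, because $1.5245s^2-1.902s+0.5735$ is positive at $0.745$ and increasing afterwards. The right side is at most $1/2$, because $(s-1)(s^2+2s-1)\le0$. These bounds give $7/6\le\vartheta\le1.203$.

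\paragraph{AND.}
By independence, $\E\sqrt{T_\rho f}=P(1/2)^2=e^{k/12}P(1/4)>P(1/4)$.

\paragraph{OR.}
Write $T_\rho f=\frac34(1+Y)$. Then $\E Y=0$, $\E Y^2=\rho^2(2+\rho^2)/9\le4k/9$, and $1+Y\ge11/27$. Hence
\[
 \sqrt{1+Y}=1+\frac Y2-\frac{Y^2}{2(1+\sqrt{1+Y})^2}\ge1+\frac Y2-\frac{3Y^2}{16},
\]
so $\E\sqrt{1+Y}\ge1-k/12$. On the other hand, $\vartheta\ge7/6$ and $k\le2/7$ give
\[
 \frac{P(3/4)}{\sqrt{3/4}}\le e^{-0.0844k}\le1-0.0844k\Big(1-\frac{0.0844}7\Big)<1-\frac k{12}.
\]

\paragraph{Majority.}
The variable $U=2T_\rho f-1$ is symmetric. Its modulus is $\rho(3-\rho^2)/2$ with probability $1/4$, and $\rho(1+\rho^2)/2$ otherwise. Thus $|U|\le23/27$ and
\[
 \E U^2=\tfrac14\rho^2(3+\rho^4)\le\tfrac45\rho^2,\qquad
 \E U^4=\tfrac1{64}\rho^4\big[(3-\rho^2)^4+3(1+\rho^2)^4\big]\le\tfrac{21}{16}\rho^4,
\]
the last step by convexity in $\rho^2$. Write $\frac12(\sqrt{1+u}+\sqrt{1-u})=1-u^2/8-u^4\psi(u^2)$. The Taylor coefficients of $\psi$ are positive, $\psi(0)=5/128$, and $\psi((23/27)^2)<0.07$. For $\rho^2\le4/9$, therefore,
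\[
 \E\Big[\frac{U^2}8+U^4\psi(U^2)\Big]\le\frac{\rho^2}{10}+0.092\rho^4<\frac{\rho^2}8+\frac{5\rho^4}{128}\le\frac{\rho^2}8+\rho^4\psi(\rho^2).
\]
This is the required strict comparison with a dictator.\qed

\section{Proof of Lemma~\ref{lem:closure}}\label{app:closure}
Put $\xi=\artanh\eps$ and $\varphi=P(\mu)/\sqrt\mu\le1$. From \eqref{eq:domain} we have $\mu\eps\le3/16$, $L\le1-2\eps/3$ and $1-\mu-0.37\eps\ge0$. In particular $\mu\eps^2L^2\le\frac3{16}\eps(1-\frac23\eps)\le\frac9{128}$. Hence $\tau^2\le(\frac{40}{21})^2\cdot\frac95\cdot\frac9{128}<\frac9{16}$.

\subsection{Reduction to two variables}
By \eqref{eq:profile}, $P_1/P_0=e^{\nu\xi}$ with $\nu=1+k\big(\vartheta-\frac{2\mu\eps}{3\xi}\big)>1$. So \eqref{eq:BXi} gives $B=s\sinh(\nu\xi)$ and
\[
 \Xi=\frac{s\mu}2\sqrt{1-\eps^2}\,\sinh\big((\nu-1)\xi\big)\ge\frac{sk\mu\eps}2\,\mathcal A,\qquad
 \mathcal A=\frac76\,\frac\xi{\sinh\xi}-\frac23\mu\sqrt{1-\eps^2}.
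\]
Divide \eqref{eq:closure} by $\tau sk\mu\eps/2$ and use $\rho^2/(s^2k)=2/(1-k)$. It suffices to prove
\begin{equation}\label{eq:B1}
 \mathcal A>\frac7{20}+\frac43L\Big[\frac{5\varphi}{7(1-k)}(1-\mu-0.37\eps)+\eps\,\frac{\varphi\sqrt\mu\,B^*}s\Big].
\end{equation}

The function $\mu^{1/6}e^{2(1-\mu)/21}$ is concave on $(0,1]$, and its tangent at $1/2$ lies below $\varphi_1=(33+9\mu)/40$ there. Since $\vartheta\ge7/6$, this gives $\varphi\le\varphi_1^{7k/2}$. Put
\[
 b=1.203-\frac{2\mu\eps}{3\xi},\qquad \nu_1=1+\frac27b,\qquad\text{so that}\quad \nu\le1+kb\le\nu_1 .
\]
The ratio $\eps/\xi$ decreases in $\eps$. It exceeds $0.77$ at $3/4$ and $0.92$ at $9/20$. Therefore
\begin{equation}\label{eq:nu}
 \nu_1^2<1.76\quad\text{always},\qquad \nu_1^2<1.62\quad\text{if }\mu\ge5/12 .
\end{equation}
In particular $\nu_1<4/3$, and so $b/(1+kb)\ge0.9-\mu/2$. Also $-\frac72\log\varphi_1\le\frac72(\varphi_1^{-1}-1)\le\max\{0,\frac79-\mu\}$. Logarithmic differentiation now shows that $\varphi_1^{7k/2}/(1-k)$ and $\varphi_1^{7k/2}(1+kb)$ increase in $k\in[0,2/7]$. Thus
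\begin{equation}\label{eq:phi}
 \frac{5\varphi}{7(1-k)}\le\varphi_1,\qquad \frac\varphi{s^2}\le\frac95\varphi_1,\qquad \varphi\nu\le\varphi_1\nu_1 .
\end{equation}

We claim that
\begin{equation}\label{eq:Bstar}
 \frac{\varphi\sqrt\mu\,B^*}s\le\varphi_1\max\Big\{\eps,\frac38,\frac{3\mu}7\Big\}.
\end{equation}
If $B^*=\frac23\tau c_1^2$, the left side equals
\[
 \frac{80}{63}\cdot\frac{\varphi^2}{s^2}\cdot\mu\cdot\mu\eps\cdot L(1+\rho\eps)\le\frac{80}{63}\cdot\frac95\varphi_1\cdot\mu\cdot\frac3{16}=\frac{3\mu}7\varphi_1 .
\]
Suppose instead that $B^*=B$. As $1\le\nu\le4/3$, we have $(1+\eps)^\nu-(1-\eps)^\nu\le2\nu\eps$, and hence $\sinh(\nu\xi)\le\nu\eps(1-\eps^2)^{-2/3}$. By \eqref{eq:phi}, it suffices to show that
\[
 \mu\eps^2\nu_1^2(1-\eps^2)^{-4/3}\le\max\{\eps^2,9/64\}.
\]
For $\mu\ge1/2$ this follows from $\mu\eps^2\le9/128$, $\nu_1^2<1.62$ and $(1-\eps^2)^{4/3}>0.81$. For $\mu\le1/2$, consider $\chi=(1-\bar\eps^2)^{4/3}/\mu$ as a function of $\bar\eps$. It is log-concave on each of $[\frac38,\frac35]$ and $[\frac35,\frac34]$, since $1/\mu$ is affine in $\bar\eps$ on each. Its values at $\frac38,\frac9{20},\frac35,\frac34$ exceed $1.63$, $1.77$, $1.76$, $2.6$, respectively. Since $\bar\eps=9/20$ corresponds to $\mu=5/12$, \eqref{eq:nu} gives $\nu_1^2\le\chi$. This proves \eqref{eq:Bstar}.

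By \eqref{eq:phi} and \eqref{eq:Bstar}, inequality \eqref{eq:B1} follows from
\begin{equation}\label{eq:B2}
 \mathcal A>\frac7{20}+\frac{11+3\mu}{10}L(1-\mu)+\Pi,\qquad
 \Pi=\frac{11+3\mu}{10}L\eps\Big(\max\Big\{\eps,\frac38,\frac{3\mu}7\Big\}-0.37\Big).
\end{equation}

\subsection{The two-variable inequality}
Let $y=\sqrt{1-\eps^2}$. Comparing Taylor series gives $3\sinh\xi\le\xi(2+\cosh\xi)$, that is,
\[
 \frac\xi{\sinh\xi}\ge1-\frac{\eps^2}{(1+y)(1+2y)}.
\]
Together with $y\le1-\eps^2/2$, this yields
\[
 \mathcal A\ge\frac76-\frac{2\mu}3-\eps^2\Big(\frac14-\frac\mu3\Big)-\delta,\qquad
 \delta=\begin{cases}0,&\eps\le3/5,\\0.03,&3/5<\eps\le3/4.\end{cases}
\]
The $\eps^2$ term here is absorbed by the one in $L$. Indeed, $\frac14-\frac\mu3\le0.007(11+3\mu)(1-\mu)/\mu$ is equivalent to $3.748\mu^2-3.672\mu+0.924\ge0$, and this quadratic has negative discriminant. So \eqref{eq:B2} follows from $\Psi(\mu)>\Pi+\delta$, where
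\[
 \Psi(\mu)=\frac{49}{60}-\frac{2\mu}3-\frac{11+3\mu}{10}\Big(1-\frac1{8\mu}\Big)(1-\mu)
 =\frac{11}{80\mu}-\frac{23}{60}+\frac{23\mu}{240}+\frac{3\mu^2}{10}.
\]

\paragraph{The range $\mu\ge1/2$.}
Here $\delta=0$. From $\mu^2\ge\frac98\mu-\frac{81}{256}$ and the AM--GM inequality,
\[
 \Psi\ge\frac{0.1375}\mu+0.4333\mu-0.4783>0.009 .
\]
We have $\eps\le3/8$ and $(1-\mu)(\frac37\mu-0.37)/\mu<0.003$. Hence $\Pi<1.4\cdot0.003<\Psi$.

\paragraph{The range $5/16\le\mu\le1/2$.}
Here $\bar\eps=3/(16\mu)\in[\frac38,\frac35]$, $\delta=0$, and
\[
 \Pi\le\Big(1.1\bar\eps+\frac9{160}\Big)\Big(1-\frac23\bar\eps\Big)(\bar\eps-0.37)\le0.43(\bar\eps-0.37),
\]
because the product of the first two factors increases on this interval. Using $\mu^2\ge0.8\mu-0.16$ and AM--GM,
\[
 \Psi-\Pi\ge\frac{0.0568}\mu+0.3358\mu-0.2723>0.003 .
\]

\paragraph{The range $1/8<\mu\le5/16$.}
Here $\Psi$ is decreasing, so $\Psi\ge\Psi(5/16)>0.1159$. Also $(11+3\mu)/10<1.194$. If $\eps\le3/5$, then $\delta=0$ and $\Pi\le1.194\cdot0.6\cdot0.6\cdot0.23<0.1$. If $\eps>3/5$, then $1/(8\mu)\ge4\eps-2$ and $0.07\eps^2/\mu>0.08$. Hence
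\[
 \Pi\le1.194\,(2.92-4\eps)\,\eps\,(\eps-0.37).
\]
This cubic decreases for $\eps\ge3/5$ and is less than $0.0857$ at $3/5$. So $\Pi+\delta<0.1157<\Psi$.\qed

\section{Proof of Lemma~\ref{lem:shape}}\label{app:shape}
Throughout, $0\le x\le\sqrt2-1$ and primes denote derivatives in $x$. Put
\[
 D=20(1+x\Lambda)=20+26x-7x^2+4x^3+31x^4+18x^5+3x^6 .
\]
Then $Z_w=1-20(1+x)^2(D-xD')/D^2=xN/D^2$, where
\begin{align*}
 N={}&240-144x-324x^2+3537x^3+7596x^4+5678x^5\\
 &+2192x^6+1363x^7+1140x^8+510x^9+108x^{10}+9x^{11}.
\end{align*}

\paragraph{Polynomial bounds.}
Clearly $D\ge20$. The function $D'$ is convex, so its endpoint values give $D'\le34$. The tangents to $x^2$ and $x^3$ at $1/4$ give
\[
 D'-0.9D\ge8-37.4x+18.3x^2+120.4x^3\ge3-5.7x>0 .
\]
Next, $N+N'\ge96-792x+10287x^2>0$. So $e^xN$ increases, and $N>0$. For $x\ge1/5$,
\[
 N'-N\ge-384-504x+10935x^2+26847x^3>0 .
\]
Finally, with $y=3x$, discarding positive terms gives
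\[
 19xN-N'\ge x\big(5208-4449y-4060y^2+1437y^3+1619y^4+404y^5\big)\ge x(40+119y^2).
\]
The last step uses $y^j\ge1+\frac j2(y^2-1)$ for $j\ge2$, and the reverse inequality for $j=1$. Thus $N'/N\le19x$.

\paragraph{Convexity in $w$.}
We have $(\log Z_w)'=1/x+N'/N-2D'/D$ and $2D'/D\le3.4$. The sum of the first two terms is at least $5-1$ for $x\le1/5$, and at least $2+\sqrt2$ for $x\ge1/5$. So $Z_w$ increases with $x$, and hence with $w$.

\paragraph{Concavity in $v^{3/2}$.}
Let $h=2\sqrt{t(1-t)}=x(2+x)$. For $t>1/2$ we have $dx/dt=-\sqrt{1-h}/h$ and $v=\frac12(1+x)\sqrt{1-h}$. Therefore
\[
 -\frac{dZ}{d(v^{3/2})}=\frac23\Theta(x),\qquad
 \Theta(x)=\frac{\sqrt2\,N\,(1-h)^{1/4}}{(2+x)(1+x)^{5/2}D^2}.
\]
The function $\frac{1+x}{2(1-h)}$ is convex in $x$, and its tangent at $0.3$ shows that it exceeds $19x-3.7$. Hence
\[
 (\log\Theta)'=\frac{N'}N-\frac{2D'}D-\Big[\frac1{2+x}+\frac5{2(1+x)}\Big]-\frac{1+x}{2(1-h)}
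 <19x-1.8-2.1-(19x-3.7)<0 .
\]
So $\Theta$ decreases in $x$ and increases in $v$, which is the asserted concavity.

\paragraph{Values at the contacts.}
For $p\le1/6$ we have $x(p)<1/3$. Since $\Theta(1/3)>0.101$, this gives $A>1/15$. Both $\gamma$ and $\eta$ increase with $p$, so two comparisons suffice for $\gamma\le\eta$:
\[
\begin{array}{c|ccc}
 \text{range of }p&x(p)&\gamma&\eta\\\hline
 {[1/50,\,1/8]}&<0.29&<0.127&>0.132\\
 {[1/8,\,1/6]}&<0.322&<0.156&>0.157
\end{array}
\]
The bounds on $\gamma$ come from evaluating $xN/D^2$ at $0.29$ and $0.322$. Those on $\eta$ come from $z=7^{-1/2}$ and $z=7^{-1/4}$.\qed

\section{Proof of Lemma~\ref{lem:high}}\label{app:high}
\paragraph{The mixing coefficient.}
We have $z+z^{-1}=\sqrt{2+2/s}$, and AM--GM gives $\sqrt{2s(1+s)}\le\frac13+\frac{11}6s$. Hence
\[
 \frac1{1-\eta}-1=\frac{2s}{4s+3\sqrt{2s(1+s)}}\ge\frac{2s}{1+9.5s}.
\]
For $s\le0.28$, the applicable quadratic satisfies $(1-\lambda(s))^2\le1/20$ and $\lambda'(s)\le-1/4$. Since $J'(s)=(1-s^2\lambda'(s))/(1+s\lambda(s))^2$,
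\begin{align*}
 \frac1{(1+s)J'(s)}-1&\le\frac{1+s(2\lambda(s)-1)+s^2/20}{1+s^2/4}-1\\
 &\le s\Big(2\lambda(s)-1-\frac s5\Big)\le s\big(2\lambda(0)-1-0.85s\big).
\end{align*}
It remains to check that $(2\lambda(0)-1-0.85s)(1+9.5s)<2$. This expression increases on each of the two ranges of $s$. At the right endpoints it equals $0.744\cdot2.52<2$ and $0.534\cdot3.66<2$.

\paragraph{The curvature ratio.}
For $1/2\le t\le6/7$ we have $0.69<h\le1$. Put $D=1+h\lambda(h)$. On this range, both quadratics satisfy
\[
 \lambda\ge0.72,\qquad -0.03\le h^2\lambda'\le0.16,\qquad 0<D'\le0.96,\qquad D''\le0.92 .
\]
Hence $0<J'\le1.03/(1+0.72h)^2$, and so $(1+2h^2)J'\le1.03\cdot3/1.72^2<1.05$. Using $h/(1+0.72h)^3\le4/(27\cdot0.72)$, we also get
\[
 -hJ''=\frac{h^2D''}{D^2}+\frac{2hD'J'}D\le\frac{0.92}{1.72^2}+\frac{8\cdot0.96\cdot1.03}{27\cdot0.72}<0.72 .
\]
Substitution in \eqref{eq:R} completes the proof.\qed

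\end{document}
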